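\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\pib}{\pi_{\mathrm{bip}}}

\title{Denser and smaller counterexamples to the\\
Erd\H{o}s--S\'os bipartite-link conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and S\'os conjectured that an $n$-vertex $3$-graph whose links are
all bipartite has fewer than $n^3/24$ edges, and hence asymptotic density at
most $1/4$. Yang recently disproved this with a $497$-vertex example whose
blow-ups have density $0.250000356\ldots$. We raise the lower bound to
$0.250147$, which multiplies the excess over $1/4$ by more than $400$. We also
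give a counterexample on $96$ vertices and show that the conjectured bound fails
for every $n\ge700$. The construction comes from an exact counting identity for
digraphs, and all calculations can be checked by hand.
\end{abstract}

\section{Introduction}

The \emph{link} of a vertex $v$ in a $3$-graph $H$ is the graph on
$V(H)\setminus\{v\}$ formed by the pairs $\{p,q\}$ with $\{v,p,q\}\in H$. Let
$\ex(n)$ be the maximum number of edges in an $n$-vertex $3$-graph whose links
are all bipartite. Deleting a vertex keeps the links bipartite. By averaging,
$\ex(n)/\binom n3$ is therefore non-increasing for $n\ge3$. Write
\[
\pib=\lim_{n\to\infty}\ex(n)\Big/\binom n3 .
\]

\paragraph{Previous results.}
The directed triangles of a regular tournament show that $\pib\ge1/4$.
Erd\H{o}s and S\'os conjectured that $\ex(n)<n^3/24$, which would give
$\pib=1/4$; see \cite[p.~328]{FF} and \cite[Section~2.9]{MPS}. Using flag
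algebras, Razborov~\cite{Raz} proved $\pib\le0.266$, and Falgas-Ravry and
Vaughan~\cite{FV} proved $\pib\le0.258295$. The version with $t$-partite links
is studied in~\cite{HHLZZ}.

Yang~\cite{Yang} disproved the conjecture. He showed that $\ex(n)>n^3/24$
whenever $497$ divides $n$, and that
\begin{equation}\label{eq:yang}
\pib\ge\frac14+\frac{150}{420\,903\,336}=0.250000356\ldots.
\end{equation}
To our knowledge, this is the best lower bound in the literature.

\paragraph{New results.}

\begin{theorem}\label{thm:main}
We have
\[
\pib\ge\frac14+\frac{4515}{30\,698\,788}>0.250147 .
\]
Consequently $\ex(n)>0.250147\binom n3$ for every $n\ge3$.
\end{theorem}

\begin{theorem}\label{thm:finite}
We have $\ex(96)\ge36\,872=96^3/24+8$. Moreover, $\ex(n)>n^3/24$ for every
$n\ge700$.
\end{theorem}

The excess over $1/4$ in Theorem~\ref{thm:main} is more than $400$ times that
in~\eqref{eq:yang}. A factor of about ten is routine: applying the standard
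Lemma~\ref{lem:subst} to Yang's weighted template gives $0.2500035\ldots$. The
remaining factor, which exceeds $40$, comes from a new template. We do not
determine $\pib$, and we do not improve the upper bound.

\paragraph{Method.}
We encode the bipartitions of the links by a digraph. Lemma~\ref{lem:identity}
expresses the excess over the tournament bound as a gain term minus a sum of
squared vertex imbalances. The gain can come only from pairs that carry no arc
or two arcs.

Our template has $21$ vertices. It consists of three copies of a six-vertex
core, arranged cyclically, and three further vertices called splitters. Each
splitter cuts two copies of the core in a way that produces gain. It cuts the
third copy so as to cancel its own imbalance almost exactly. With suitable
weights, all $21$ vertices are then nearly balanced.

The $3$-graph on the core already occurs inside Yang's nine-vertex template:
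our vertices $1,2,3,4,5,6$ are his $0,8,7,6,2,5$, and his vertex $1$ cuts the
core in the first of the two ways just mentioned. What is new is the arrangement
of three cores with shared, balanced splitters, together with the weights and
the analysis.

\section{Two lemmas}

Suppose each vertex $v$ of a finite set $V$, with $|V|\ge2$, has a positive
integer weight $w_v$. Put
\[
W=\sum_{v\in V}w_v,\qquad M=W^3-\sum_{v\in V}w_v^3 .
\]
The \emph{weight} of a pair or triple is the product of the weights of its
vertices. For a $3$-graph $F$ on $V$, let $e_w(F)$ be the total weight of its
edges.

The first lemma is the usual iterated blow-up argument; compare \cite{FV,Yang}.

\begin{lemma}\label{lem:subst}
If all links of $F$ are bipartite, then for every integer $k\ge1$,
\begin{equation}\label{eq:subst}
\ex(kW)\ge k^3e_w(F)+\sum_{v\in V}\ex(kw_v).
\end{equation}
Consequently $\pib\ge6e_w(F)/M$.
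\end{lemma}

\begin{proof}
Replace each $v$ by a class $X_v$ of $kw_v$ vertices. Replace each edge
$\{v,p,q\}$ by all triples with one vertex in each of $X_v,X_p,X_q$. Inside
$X_v$, place a $3$-graph $H_v$ with bipartite links and $\ex(kw_v)$ edges.

The link of a vertex of $X_v$ is the vertex-disjoint union of its link in $H_v$
and a blow-up of the link of $v$ in $F$. It is therefore bipartite, which
proves~\eqref{eq:subst}. Dividing by $k^3/6$ and letting $k\to\infty$ gives
$\pib W^3\ge6e_w(F)+\pib\sum_vw_v^3$.
\end{proof}

Let $D$ be a loopless digraph on $V$, and let $N(v)$ be the out-neighbourhood of
$v$. A pair of vertices is \emph{empty}, \emph{single} or \emph{double}
according as it carries no arc, one arc or two opposite arcs. Empty and double
pairs are called \emph{irregular}.

A vertex $v$ \emph{splits} a triple $\{v,p,q\}$ if exactly one of $p,q$ lies in
$N(v)$. The \emph{type} of a triple is the number of its vertices that split it.
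Let $F(D)$ be the $3$-graph of all triples of type $3$. The link of $v$ in
$F(D)$ is bipartite, since each of its edges has exactly one end in $N(v)$.

Let $t_j$ be the total weight of the triples of type $j$, so that
$t_3=e_w(F(D))$. For $p\ne v$, put $S_{vp}=1$ if $p\in N(v)$ and $S_{vp}=-1$
otherwise. The \emph{imbalance} of $v$ is
\[
s_v=\sum_{p\ne v}S_{vp}w_p .
\]
The next lemma extends the classical count of directed triangles in a tournament
(see~\cite{Moon}), by the same double counting.

\begin{lemma}\label{lem:identity}
For every weighted digraph $D$,
\begin{equation}\label{eq:identity}
e_w(F(D))=\frac M{24}+\frac{t_0-t_2}{2}-\frac18\sum_{v\in V}w_vs_v^2 .
\end{equation}
Moreover, a triple has even type if and only if it contains an odd number of
irregular pairs.
\end{lemma}

\begin{proof}
The vertex $v$ splits $\{v,p,q\}$ exactly when $S_{vp}S_{vq}=-1$. A triple of
type $j$ therefore satisfies
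\[
S_{vp}S_{vq}+S_{pv}S_{pq}+S_{qv}S_{qp}=3-2j .
\]
Multiply by the weight of the triple and sum over all triples. With
$R=\sum_v\sum_{p\ne v}w_vw_p^2$, this gives
\[
3t_0+t_1-t_2-3t_3=\frac12\sum_vw_vs_v^2-\frac R2 .
\]
Expanding $W^3$ gives
\[
t_0+t_1+t_2+t_3=\frac M6-\frac R2 .
\]
Subtracting the first of these two equations from the second yields
\[
4t_3-2(t_0-t_2)=\frac M6-\frac12\sum_vw_vs_v^2,
\]
which is~\eqref{eq:identity}.

For the last assertion, consider a triple of type $j$ with $h$ irregular pairs,
and multiply its six signs. Grouping them by their first index gives $(-1)^j$.
Grouping them by unordered pairs gives $(-1)^{3-h}$. Hence $j+h$ is odd.
\end{proof}

In a tournament $t_0=t_2=0$. Take unit weights, and use a regular tournament if
$m$ is odd, or a regular tournament with one vertex deleted if $m$ is even. Then
\eqref{eq:identity} gives the classical bounds
\begin{equation}\label{eq:tour}
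\ex(m)\ge
\begin{cases}
(m^3-m)/24,&m\text{ odd},\\
(m^3-4m)/24,&m\text{ even}.
\end{cases}
\end{equation}

\section{The template}

The \emph{core} is the digraph on $\{1,\dots,6\}$ with out-neighbourhoods
\[
\begin{array}{lll}
N(1)=\{3,5,6\},& N(2)=\{4,5,6\},& N(3)=\{4,5,6\},\\[2pt]
N(4)=\{3,5\},& N(5)=\{1,3,6\},& N(6)=\{1,3,4\}.
\end{array}
\]
Its fifteen pairs are as follows:
\begin{equation}\label{eq:pairs}
\begin{array}{ll}
\text{single:}&1\to3,\quad 2\to4,\quad 2\to5,\quad 2\to6,\quad
4\to5,\quad 5\to6,\quad 6\to4;\\[2pt]
\text{empty:}&12,\ 14,\ 23;\\[2pt]
\text{double:}&15,\ 16,\ 34,\ 35,\ 36.
\end{array}
\end{equation}
Thus the irregular pairs form the complete bipartite graph between $\{1,3\}$ and
$\{2,4,5,6\}$.

The digraph $D$ consists of three disjoint copies $C_0,C_1,C_2$ of the core and
three \emph{splitters} $z_0,z_1,z_2$. Indices are taken modulo $3$. Every pair
not contained in one of the $C_i$ is single, and is directed by the following
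rules.
\begin{enumerate}
\item All arcs between $C_i$ and $C_{i+1}$ go from $C_i$ to $C_{i+1}$.
\item There is an arc $z_i\to z_{i+1}$.
\item The splitter $z_i$ sends arcs to the vertices $1,2,3,4$ of $C_i$, and
receives arcs from the vertices $5,6$ of $C_i$.
\item For $j\ne i$, the splitter $z_i$ sends arcs to the vertices $1,2$ of
$C_j$, and receives arcs from the vertices $3,4,5,6$ of $C_j$.
\end{enumerate}

Give each copy of the core vertex $a$ weight $x_a$, and give each splitter
weight $y$. In the imbalance of a vertex of $C_i$, the contributions of
$C_{i+1}$ and $C_{i-1}$ cancel. In the imbalance of a splitter, the
contributions of the other two splitters cancel. The imbalances are therefore
\begin{equation}\label{eq:scores}
\begin{aligned}
s_1&=x_3+x_5+x_6-x_2-x_4-3y,\\
s_2&=x_4+x_5+x_6-x_1-x_3-3y,\\
s_3&=x_4+x_5+x_6-x_1-x_2+y,\\
s_4&=x_3+x_5-x_1-x_2-x_6+y,\\
s_5&=x_1+x_3+x_6-x_2-x_4+3y,\\
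s_6&=x_1+x_3+x_4-x_2-x_5+3y,\\
s_z&=3(x_1+x_2)-(x_3+x_4)-3(x_5+x_6).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:formula}
Put
\[
G=(3x_1-x_3)(x_2-x_5-x_6)+x_4(x_3-x_1),
\qquad
L=\sum_{a=1}^6x_as_a^2+ys_z^2 .
\]
Then
\[
e_w(F(D))=\frac M{24}+\frac38\,(4yG-L).
\]
\end{proposition}

\begin{proof}
We have $\sum_vw_vs_v^2=3L$. By Lemma~\ref{lem:identity}, it suffices to show
that $t_0-t_2=3yG$.

Every irregular pair lies inside some $C_i$. The irregular pairs in $C_i$ form a
spanning complete bipartite graph, so a triple inside $C_i$ contains zero or two
of them. By Lemma~\ref{lem:identity}, the triples of even type are thus exactly
the triples $\{p,q,v\}$ in which $pq$ is an irregular pair of some $C_i$ and
$v\notin C_i$. Both $vp$ and $vq$ are single, and there are three cases.
\begin{itemize}
\item If $v\to p$ and $v\to q$, the type is $0$ when $pq$ is empty and $2$ when
$pq$ is double.
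\item If $p\to v$ and $q\to v$, the type is $2$ when $pq$ is empty and $0$ when
$pq$ is double.
\item Otherwise $v$ splits the triple. Its type is even and nonzero, so it is
$2$.
\end{itemize}

Fix $pq$ in $C_i$. The vertices of $C_{i-1}$ fall under the first case, and
those of $C_{i+1}$ fall under the second. These two sets have the same total
weight, so their contributions to $t_0-t_2$ cancel.

It remains to consider the splitters $v$. The table shows $+1$ for type $0$ and
$-1$ for type $2$. Its first row applies to two splitters and its second row to
one.
\[
\begin{array}{l|rrr|rrrrr}
N(v)\cap C_i&12&14&23&15&16&34&35&36\\ \hline
\{1,2\}&+1&-1&-1&-1&-1&+1&+1&+1\\
\{1,2,3,4\}&+1&+1&+1&-1&-1&-1&-1&-1\\ \hline
\text{sum over the splitters}&3&-1&-1&-3&-3&1&1&1
\end{array}
\]
Hence the irregular pairs of $C_i$ contribute
\[
y\bigl(3x_1x_2-x_1x_4-x_2x_3-3x_1(x_5+x_6)+x_3x_4+x_3(x_5+x_6)\bigr)=yG
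\]
to $t_0-t_2$. Summing over the three values of $i$ completes the proof.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
\[
(x_1,\dots,x_6;\,y)=(13,58,42,24,36,11;\,6).
\]
Then $W=570$ and
\[
M=570^3-3\cdot333\,424=184\,192\,728=6\cdot30\,698\,788 .
\]
By~\eqref{eq:scores}, $(s_1,\dots,s_6;\,s_z)=(-11,-2,6,2,2,3;\,6)$. Hence
\begin{align*}
G&=(-3)\cdot11+24\cdot29=663,\\
L&=1573+232+1512+96+144+99+216=3872.
\end{align*}
Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:big}
e_w(F(D))=\frac M{24}+\frac38(15\,912-3872)=\frac M{24}+4515=7\,679\,212 .
\end{equation}
All links of $F(D)$ are bipartite, so Lemma~\ref{lem:subst} yields
\[
\pib\ge\frac14+\frac{6\cdot4515}{M}
=\frac14+\frac{4515}{30\,698\,788}>0.250147 .
\]
The bound for every $n\ge3$ follows because $\ex(n)/\binom n3$ is
non-increasing.
\end{proof}

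\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take
\[
(x_1,\dots,x_6;\,y)=(2,10,7,4,6,2;\,1).
\]
Then $W=96$ and $M=96^3-3\cdot1640=879\,816$. By~\eqref{eq:scores},
$(s_1,\dots,s_6;\,s_z)=(-2,0,1,0,0,0;\,1)$. Hence $G=18$, $L=16$, and
\begin{equation}\label{eq:small}
e_w(F(D))=\frac M{24}+\frac38(72-16)=\frac M{24}+21=36\,680 .
\end{equation}
By \eqref{eq:subst} with $k=1$, together with \eqref{eq:tour},
\[
\ex(96)\ge36\,680+3\,(0+40+14+2+8+0+0)=36\,872,
\]
whereas $96^3/24=36\,864$.

Now let $n\ge700$. Put $k=\lceil n/96\rceil\ge8$ and $m=96k$, so that $m\ge768$
and $0\le m-n\le95$. By \eqref{eq:subst}, \eqref{eq:tour} and \eqref{eq:small},
\[
\ex(m)\ge k^3\Bigl(\frac M{24}+21\Bigr)+\sum_v\frac{k^3w_v^3-4kw_v}{24}
=\frac{m^3}{24}+21k^3-16k .
\]
Since $16k\le k^3$, we obtain
\[
\ex(m)\ge\frac{m^3}{24}+20k^3=\frac{36\,884}{36\,864}\cdot\frac{m^3}{24}.
\]
Monotonicity now gives
\begin{equation}\label{eq:down}
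\ex(n)\ge\frac{\binom n3}{\binom m3}\,\ex(m)
\ge\frac{36\,884}{36\,864}\cdot\frac{n^3}{24}
\prod_{j=1}^2\Bigl(1-\frac{j(m-n)}{n(m-j)}\Bigr).
\end{equation}
The product is at least
\[
1-\frac{3(m-n)}{n(m-2)}\ge1-\frac{285}{700\cdot766}
>1-\frac{20}{36\,884}=\frac{36\,864}{36\,884},
\]
where the strict inequality is $10\,511\,940<10\,724\,000$. Substituting
in~\eqref{eq:down} gives $\ex(n)>n^3/24$.
\end{proof}

\section{An independent count}

As a check, we recompute \eqref{eq:big} and \eqref{eq:small} by listing the
edges of $F(D)$, without using Lemma~\ref{lem:identity}. Put
\[
c=x_1+\dots+x_6,\qquad \alpha=x_1+x_2,\qquad \beta=x_1+x_2+x_3+x_4 .
\]
A triple whose pairs are all single is an edge exactly when it is a directed
triangle. A triple with two vertices in one copy of the core and the third in
another copy is never an edge, because the third vertex does not split it. The
edges therefore fall into six groups.

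\begin{enumerate}
\item[(a)] \emph{One vertex in each $C_i$.} All such triples are edges. Their
total weight is $c^3$.

\item[(b)] \emph{Three vertices in one $C_i$.} In each of the three copies, the
edges are
\[
125,\ 126,\ 134,\ 145,\ 234,\ 235,\ 236,\ 456 .
\]

\item[(c)] \emph{A splitter $z$ and two vertices of one $C_i$.} These edges
correspond to the single pairs $p\to q$ in~\eqref{eq:pairs} with $p\in N(z)$ and
$q\notin N(z)$. Their total weight is
\[
3y\bigl[\,2x_1x_3+2x_2(x_4+x_5+x_6)+x_2(x_5+x_6)+x_4x_5\,\bigr].
\]

\item[(d)] \emph{A splitter $z$ and vertices of two different copies.} These are
the triangles $z\to p\to q\to z$ with $p\in C_i$ and $q\in C_{i+1}$. Their total
weight is
\[
3y\bigl[\,\beta(c-\alpha)+\alpha(c-\alpha)+\alpha(c-\beta)\,\bigr].
\]

\item[(e)] \emph{Exactly two splitters.} These are the triangles
$z_i\to z_{i+1}\to p\to z_i$, where $p$ is vertex $3$ or $4$ of $C_{i+1}$. Their
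total weight is $3y^2(x_3+x_4)$.

\item[(f)] \emph{The three splitters.} They form one edge, of weight $y^3$.
\end{enumerate}

For the two weightings of Section~\ref{sec:proofs}, the values are as follows.
\[
\begin{array}{l|rrrrrr|r}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}&\text{(e)}&\text{(f)}
&\text{total}\\ \hline
W=570&6\,229\,504&726\,702&232\,524&483\,138&7128&216&7\,679\,212\\
W=96&29\,791&3456&1116&2283&33&1&36\,680
\end{array}
\]
The totals agree with \eqref{eq:big} and \eqref{eq:small}.

\end{document}
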